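\documentclass[12pt]{article}
\title{On simple NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
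We construct an infinite simple NIP group with no non-trivial linear representation over any commutative ring. It is interpreted in a Hahn field $K((t^\Gamma))$, where $K$ is differentially closed for several commuting derivations and $\Gamma$ is divisible. We show that such a field satisfies an Ax--Kochen--Ershov principle and remains NIP after naming all Hahn series of differential polynomials, with no bound on order or degree.
\end{abstract}

\section{Introduction}
A formula $\phi(x;y)$ has the \emph{independence property} if some model contains tuples $b_i$ for $i<\omega$ and $a_S$ for $S\subseteq\omega$ such that
\[
 \phi(a_S,b_i) \iff i\in S .
\]
A structure is \emph{NIP} if no formula of its theory has the independence property. Stable, o-minimal and dp-minimal structures are NIP. A group is \emph{linear} if it embeds in $\GL_n(F)$ for some $n$ and some commutative field $F$.

The classification of tame fields has a companion problem, which is to show that tame simple groups come from fields. Its best known instance is the Cherlin--Zilber conjecture, that an infinite simple group of finite Morley rank is algebraic. For NIP groups one might hope at least for linearity. Our main result is that this fails.

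\begin{theorem}\label{main-result}
There is an infinite simple NIP group $G$ such that every homomorphism $G\to\GL_n(R)$, with $R$ a commutative ring, is trivial. Every group elementarily equivalent to $G$ has the same properties.
\end{theorem}

We find $G$ inside a large NIP expansion of a Hahn field. Fix $m\ge 1$. A \emph{differential field} will mean a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_m$. Fix a differentially closed field $K_0$ and a non-zero divisible ordered abelian group $\Gamma_0$.

\begin{definition}\label{expression}
Let $X$ be a finite tuple of differential indeterminates and $\eps=(\eps_1,\dots,\eps_l)$ a tuple of ordinary indeterminates. An \emph{expression} is a formal sum
\[
 F(X,\eps)=\sum_{\gamma\in W,\ \nu\in\Nn^l} P_{\gamma,\nu}(X)\,t^\gamma\eps^\nu ,
\]
where $W\subseteq\Gamma_0^{\ge0}$ is well-ordered and each $P_{\gamma,\nu}$ is a differential polynomial over $K_0$.
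\end{definition}

Let $K\supseteq K_0$ be differentially closed and let $\Gamma\supseteq\Gamma_0$ be divisible. The derivations act on $K((t^\Gamma))$ coefficientwise. An expression can be evaluated when the $X_i$ lie in the valuation ring $\Oo$ and the $\eps_j$ are \emph{positive monomials}, that is, elements $t^\delta$ with $\delta>0$. Let $\Ll$ be the language of differential rings with predicates for $\Oo$, $K$ and $t^\Gamma$, and a function symbol for every expression. These functions are set to zero outside their domains. We call the $\Ll$-structures $K((t^\Gamma))$ the \emph{Hahn models}.

\begin{theorem}\label{hahn-nip}
Every Hahn model is an elementary extension of $K_0((t^{\Gamma_0}))$, and their common theory is NIP.
\end{theorem}

Examples of expressions include the flows $\exp(tX_1\partial_1)(X_2)$ and, when $m\ge2$, the composition law for symbols of differential operators,
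\begin{equation}\label{star}
 a\star b=\sum_{n\ge0}\frac{t^n}{n!}\,\partial_2^n(a)\,\partial_1^n(b),
\end{equation}
which is a form of the Moyal product \cite{moyal}. This product makes the Hahn field into a division ring $D$, and $G$ will be $\PSL_2(D)$.

The Hahn models are unstable and have infinite dp-rank. We do not settle whether simple groups must be linear when they are stable or of finite dp-rank.

\subsection{Previous work on NIP groups and fields}
Johnson classified the dp-minimal fields \cite{dpmin}, and later the fields of finite dp-rank \cite{dpfin}. Hahn fields supply most of the examples. Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{newstable} recently constructed a stable field of characteristic zero which is not algebraically closed, using an announced proof of the geometric Lang conjecture. Algebraic groups over any of these fields are linear.

Simple groups are known to be linear when definable in o-minimal structures \cite{PPS} or differentially closed fields \cite{cassidy}, and there are similar results for several theories of valued fields \cite{HHP}. Division rings have finite dimension over their centers if they have finite burden (Hempel and Palac\'in \cite{HP}), or if they are NIP of positive characteristic (Milliet \cite{milliet}). So under either hypothesis $\PSL_2$ of a division ring is linear.

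Theorem~\ref{hahn-nip} has antecedents in Scanlon's theory of valued fields with one derivation \cite{scanlon}, in the theory of analytic structures on valued fields \cite{DvdD,CL}, and in Rideau's work on analytic difference fields \cite{rideau}. In those settings each function symbol depends on finitely many quantities. An expression depends on infinitely many derivatives, and we do not use Weierstrass preparation.

Several of our methods are borrowed. Building embeddings along truncation closed subfields is an idea of Mourgues and Ressayre \cite{MR}; see \cite{vdDtrunc} for its interaction with analytic operations. Deducing NIP from coheirs goes back to Delon \cite{delon}. Proposition~\ref{domination} is modeled on domination over maximally complete fields, due to Haskell, Hrushovski and Macpherson \cite{HHM}.

\subsection{Outline}
Nearly all the work goes into Theorem~\ref{hahn-nip}. In \S\ref{sec:closed} we use Higman's lemma to truncate expressions. In \S\ref{sec:steps} we show that a pseudo-limit is governed by finitely many exact equations, and we run a back-and-forth argument. In \S\ref{sec:amalgams} we show that independent parameters never create further equations. This gives NIP in \S\ref{sec:nip}. The group is treated in \S\ref{sec:group}.

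\tableofcontents

\section{Background material}

\subsection{Hahn series}\label{sec:hahn}
We write $v$ for the valuation on a ring of Hahn series, $\supp$ for the support, and $x_{<\sigma}$ for the truncation of $x$ below $\sigma$. We use three standard facts.
\begin{enumerate}
\item (Dickson, Higman \cite{higman}.) Order the finite multisets from a well-ordered set by putting $A\le B$ if there is an injection $A\to B$ that does not decrease any entry. Let $Q$ be a finite product of such orders and of well-orders. Then every subset of $Q$ has finitely many minimal elements, and each of its elements lies above one of them.
\item (Neumann \cite{neumann}.) A well-ordered set of positive elements of an ordered abelian group generates a well-ordered monoid, in which every element is a sum of generators in only finitely many ways.
\item Hahn fields are spherically complete.
\end{enumerate}

By (2), evaluation of expressions makes sense. Expressions are closed under the ring operations, the $\partial_i$, partial differentiation with respect to any derivative of a variable, substitution of expressions for the $X_i$, and substitution of non-empty products of $\eps$-variables for the $\eps_j$. One may also substitute unrelated values for the various derivatives of $X$, provided that their supports lie in one well-ordered set of non-negative elements. Changing these values by elements of valuation at least $\rho$ changes the result by an element of valuation at least $\rho$. We call this the \emph{Lipschitz property}.

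\subsection{Differential algebra}\label{sec:diff}
Let $\Theta$ be the commutative monoid generated by the $\partial_i$, with a fixed monomial order. For a differential field $k$, write $k[\partial]$ for the ring of linear differential operators and $k\{X\}$ for the ring of differential polynomials.
\begin{enumerate}
\item (McGrail \cite{mcgrail}.) The theory of differentially closed fields is the model completion of the theory of differential fields. It eliminates quantifiers and is $\omega$-stable.
\item (Ritt, Raudenbush; see \cite{kolchin}.) Any set of differential polynomials over $K_0$ in finitely many indeterminates has a finite subset with the same zeros in every differential field extension.
\item (Fields of definition; see \cite{kolchin}.) If $K_0\subseteq k$ and $c$ is a finite tuple in an extension of $k$, there is a finite tuple $r$ from $k$ such that $k$ and $K_0\{r,c\}$ generate linearly disjoint extensions of the fraction field of $K_0\{r\}$.
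\item (Generic freeness.) If $R\subseteq S$ are differential domains containing $\Qq$ and $S$ is differentially finitely generated over $R$, then $S[1/gh]$ is a free $R[1/g]$-module for some non-zero $g\in R$ and $h\in S$. Indeed, by Tressl's structure theorem \cite{tressl}, some $S[1/h]$ is a polynomial ring over a finitely presented $R$-algebra, and ordinary generic freeness applies to the latter.
\item The ring $k[\partial]$ is a left Noetherian domain. Each left ideal $I$ has a Gr\"obner basis: finitely many monic $L_i\in I$ such that the leading monomial of every non-zero element of $I$ is a multiple of that of some $L_i$.
\end{enumerate}

A \emph{syzygy} of operators $L_1,\dots,L_r$ is a row $(A_i)$ of operators with $\sum_iA_iL_i=0$. If $K\supseteq k$, the syzygies over $K$ are spanned by those over $k$, by linear algebra.

\begin{observation}\label{linear}
Let $K$ be differentially closed, $L_1,\dots,L_r\in K[\partial]$, and $w\in K^r$. If $\sum_iA_iw_i=0$ for all $(A_i)$ in a generating set of syzygies, then the system $L_iz=w_i$ has a solution in $K$.
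\end{observation}
\begin{proof}
The assignment $L_i\mapsto w_i$ extends to a $K[\partial]$-linear map $\lambda$ on the left ideal generated by the $L_i$. The affine forms $LX-\lambda(L)$ generate a proper prime differential ideal of $K\{X\}$. It has a zero in an extension of $K$, hence in $K$.
\end{proof}

\section{Closed rings}\label{sec:closed}
Let $T$ be the set of $\Ll$-sentences true in all Hahn models. We do not yet know that $T$ is complete. A model $M$ of $T$ has a valuation ring $\Oo_M$, a differentially closed coefficient field $K_M$, a divisible value group $\Gamma_M$, and monomials $t^\gamma$ for $\gamma\in\Gamma_M$.

A \emph{frame} is a pair $(k,\Lambda)$, where $k\supseteq K_0$ is a differential field and $\Lambda\supseteq\Gamma_0$ is a divisible ordered abelian group. Write $\Oo(k,\Lambda)$ for the valuation ring of $k((t^\Lambda))$. A \emph{segment} of a series $s=\sum s_\gamma t^\gamma$ is a series
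\[
 t^{-\alpha}\sum_{\alpha\le\gamma<\beta}s_\gamma t^\gamma,\qquad \alpha\in\supp s,\quad \alpha<\beta\le\infty .
\]

\begin{definition}
Let $S\subseteq\Oo(k,\Lambda)$ contain $k$ and all segments of its own elements. Write $\ang S$ for the set of values $F(s,t^\delta)$, where $F$ is an expression, $s$ is a tuple from $S$, and $\delta$ is a tuple from $\Lambda^{>0}$. A ring $E=\ang S$ of this form is a \emph{closed ring} with frame $(k,\Lambda)$.

We write $E\ang{X,\eps}$ for the set of series
\[
 F(e,X,t^\delta,\eps)\in k\{X\}[[\eps]]((t^\Lambda))
\]
obtained by substituting elements of $E$ and positive monomials for some of the variables of an expression.
\end{definition}

The parameters $e$ can always be taken from $S$, since expressions can be composed. The next lemma is used both to truncate series and, later, to turn approximate equations into exact ones.

\begin{lemma}\label{truncation}
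Let $J$ be an initial segment of $\Lambda$. Let $F$ be an expression, $s$ a tuple from $\Oo(k,\Lambda)$, and $\delta$ a tuple from $\Lambda^{>0}$. Then each $s_i$ can be cut into finitely many consecutive segments, $s_i=\sum_jt^{\alpha_{ij}}s_{ij}$, so that there is an identity in new variables $Z_{ij}$
\[
 F\Big(\big(\textstyle\sum_jt^{\alpha_{ij}}Z_{ij}\big)_i,X,t^\delta,\eps\Big)=f_1(Z,X,\eps)+t^\beta f_2(Z,X,\eps)
\]
with the following properties.
\begin{itemize}
\item $f_1$ and $f_2$ are expressions with positive monomials substituted for some variables.
\item The support of $f_1((s_{ij}),X,\eps)$ is contained in $J$.
\item Either $f_2=0$, or $\beta\ge0$ and $\beta\notin J$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W$ be as in Definition~\ref{expression}. Let $Q$ be the set of tuples $(\gamma,\nu,(A_i)_i)$, where $\gamma\in W$, $\nu\in\Nn^{|\delta|}$, and $A_i$ is a finite multiset from $\supp s_i$. The \emph{weight} of such a tuple is $\gamma+\nu\cdot\delta$ plus the sum of all entries of the $A_i$. The set $Q^+$ of tuples with weight outside $J$ is upward closed, and has finitely many minimal elements.

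Let the $\alpha_{ij}$ be the least element of $\supp s_i$ together with the entries of $A_i$ in these minimal elements, and cut $s_i$ at these points. If a tuple is in $Q^+$, it remains in $Q^+$ when every entry of every $A_i$ is rounded down to the nearest $\alpha_{ij}$.

Expand the left side of the identity into terms. Each term carries a factor $t^{\gamma+\nu\cdot\delta+\mu\cdot\alpha}$, where $\mu_{ij}$ is its degree in the derivatives of $Z_{ij}$. Let $f_1$ be the sum of the terms for which this exponent lies in $J$. When we substitute the $s_{ij}$ in such a term, every exponent that appears is the weight of a tuple whose rounding is outside $Q^+$. So it lies in $J$.

The triples $(\gamma,\nu,\mu)$ of the remaining terms have finitely many minimal elements. Assign each term to a minimal element below its triple, and factor out the corresponding power of $t$. The remainder becomes a finite sum $\sum_lt^{\beta_l}g_l$, where $\beta_l\notin J$ and each $g_l$ is an expression evaluated at $t^\delta$ and the positive $t^{\alpha_{ij}}$. Take $\beta=\min\beta_l$.
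\end{proof}

\begin{corollary}\label{closure}
Let $E$ be closed and $f\in E\ang{X,\eps}$. Then every truncation of $f$ lies in $E\ang{X,\eps}$, and so does $t^{-\gamma}f$ whenever $v(f)\ge\gamma$. In particular $E$ contains all segments of its elements.
\end{corollary}
\begin{proof}
Write $f$ with parameters in $S$ and apply Lemma~\ref{truncation} with $J=\Lambda^{<\gamma}$. After substituting the segments, $f_1$ becomes $f_{<\gamma}$. If $v(f)\ge\gamma$, this is zero and $t^{-\gamma}f=t^{\beta-\gamma}f_2$.
\end{proof}

So every non-zero $f\in E\ang X$ has the form $t^\gamma(P+t^\delta g)$, with $0\ne P\in k\{X\}$, $\delta>0$ and $g\in E\ang X$. We call $P$ the \emph{leading polynomial} of $f$. The \emph{reduction} of $f$ is its coefficient of $t^0$.

\subsection{Embeddings}

\begin{definition}
Let $E$ be closed and $M\models T$. An \emph{embedding} $\iota:E\to M$ is a map into $\Oo_M$ which sends $k$ into $K_M$, sends positive monomials to positive monomials, and \emph{preserves identities}. The last condition means that whenever $F(e,X,t^\delta,\eps)$ is the zero series, the function $F(\iota e,-,\iota t^\delta,-)$ vanishes identically in $M$.
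\end{definition}

An embedding commutes with all expressions. It induces an embedding of the frame into $(K_M,\Gamma_M)$, which we often treat as an inclusion. It preserves valuations by Corollary~\ref{closure}. Each $f\in E\ang{X,\eps}$ determines a function $\iota f$ on $M$.

The inclusion of a closed ring in a Hahn model is an embedding. The ring $\Oo(K_0,\Gamma_0)$ embeds in every model of $T$, because its identities belong to $T$. Unions of chains of embeddings are embeddings.

\begin{observation}\label{generators}
Suppose $\iota$ is defined only on $S$ and the positive monomials, and satisfies the definition for parameters from $S$. Then $\iota$ extends uniquely to an embedding of $\ang S$.
\end{observation}
\begin{proof}
Send $F(s,t^\delta)$ to $F(\iota s,\iota t^\delta)$. This is well defined and preserves identities, since the rules for composing expressions belong to $T$.
\end{proof}

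\begin{proposition}\label{frames}
Let $\iota:E\to M$ be an embedding. Let $(k',\Lambda')$ extend the frame $(k,\Lambda)$ of $E$, and suppose the embedding of $(k,\Lambda)$ has been extended to an embedding $(k',\Lambda')\to(K_M,\Gamma_M)$. Then $\iota$ extends compatibly to the closed ring $\ang{E\cup k'}$ with frame $(k',\Lambda')$.
\end{proposition}
\begin{proof}
We enlarge the group first and the field second, using Observation~\ref{generators} each time. Free variables $X,\eps$ and parameters from $E$ are suppressed in the notation.

\emph{The group.} By induction we may assume $\Lambda'=\Lambda\oplus\Qq\delta$. After rescaling $\delta$, a given identity involves new monomials $t^{a_j+n_j\delta}$ with $a_j\in\Lambda$ and $0\ne n_j\in\Zz$. Put
\[
 \alpha=\max_{n_j>0}(-a_j/n_j)<\delta<\min_{n_j<0}(-a_j/n_j)=\beta,
\]
and let $u=t^{\delta-\alpha}$ and $w=t^{\beta-\delta}$. (If the $n_j$ all have one sign, omit the unneeded monomial from what follows.) Each new monomial is a positive power of $u$ or $w$, times $t^b$ for some $b\in\Lambda^{\ge0}$. So the identity can be written $F(u,w)=0$.

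Sorting the terms $u^iw^j$ by the sign of $i-j$ gives expressions $F_\pm$ with
\[
 F(u,w)=F_+(uw,u)+wF_-(uw,w)
\]
formally. Now $uw=t^{\beta-\alpha}$ lies in $E$, while the exponents of $1,u,u^2,\dots,w,w^2,\dots$ lie in distinct cosets of $\Lambda$. Hence $F_\pm(t^{\beta-\alpha},\eta)$ is the zero series, for a new variable $\eta$. These two identities are preserved by $\iota$, and they imply the given one.

\emph{The field.} Let $F(c)=0$ be an identity, where $c$ is a tuple from $k'$ substituted for variables $V$. Use (3) and (4) of \S\ref{sec:diff}. After enlarging $c$, there is a tuple $r$ from $k$ such that $K_0\{r,c\}$ is free over $K_0\{r\}$, with a finite or countable basis $b_0,b_1,\dots$ that is linearly independent over $k$.

Write $b_i=B_i(r,c)$. For each monomial $\mu$ in the derivatives of $V$, write $\mu(c)=\sum_iC_{\mu i}(r)b_i$. Here the $B_i$ and $C_{\mu i}$ are differential polynomials over $K_0$. The equations
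\[
 \mu(V)=\sum_iC_{\mu i}(U)B_i(U,V)
\]
are equivalent, in differential fields, to a single formula $\psi(U,V)$, by (2) of \S\ref{sec:diff}. This formula holds of $(\iota r,\iota c)$ in $K_M$.

Let $F'(U,Y)$ be the expression obtained from $F$ by replacing each $\mu(V)$ with $\sum_iC_{\mu i}(U)Y^i$. By linear independence, $F'(r,Y)$ is the zero series, so $F'(\iota r,-)$ vanishes on $M$. Consider the following first-order statement:
\begin{quote}
For all values of the suppressed variables, and all $r',c'$ in the coefficient field satisfying $\psi$, if $F'(r',-)$ vanishes identically then $F(c')=0$.
\end{quote}
It is true in Hahn models. There each coefficient of $F'(r',Y)$ is a polynomial in $Y$, which must be zero, and $F(c')$ is obtained by replacing $Y^i$ with $B_i(r',c')$. So the statement is true in $M$, and $F(\iota c)=0$.
\end{proof}

\section{Immediate steps}\label{sec:steps}
Let $E$ be closed with frame $(k,\Lambda)$. A \emph{step over $E$} is a series $x\in\Oo(k,\Lambda)\setminus E$ such that $x_{<\sigma}\in E$ for all $\sigma\in\supp x$. The support of a step has no greatest element.

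Fix a step $x$, and let $\sigma,\tau$ range over its support. Define $x_\sigma$ by $x=x_{<\sigma}+t^\sigma x_\sigma$. For $\sigma\le\tau$ we have
\[
 x_\sigma=a_{\sigma\tau}+t^{\tau-\sigma}x_\tau,\qquad a_{\sigma\tau}\in E .
\]
Let $E^x$ be the closed ring generated by $E$ and the $x_\sigma$.

\begin{observation}\label{chain}
If $E\subseteq E'$ are closed rings with the same frame, then $E'$ is the union of a continuous chain that starts at $E$ and adjoins one step at each successor stage.
\end{observation}
\begin{proof}
A missing element whose support has least order type is a step.
\end{proof}

\subsection{Relations}
In this subsection $X$ is a single variable. When $f\in E\ang X$ is to be evaluated at $x_\sigma$, we write $f^\tau(X)=f(a_{\sigma\tau}+t^{\tau-\sigma}X)$. Thus $f^\tau(x_\tau)=f(x_\sigma)$.

\begin{definition}
A \emph{relation of level $\sigma$} is an $f\in E\ang X$ such that $f(x_\sigma)=0$ and the reduction of $f$ is $LX+c$, with $L\in k[\partial]$ and $c\in k$. The operator $L$ is its \emph{symbol}.
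\end{definition}

If $f$ is a relation of level $\sigma$, then $t^{\sigma-\tau}f^\tau$ is a relation of level $\tau$ with the same symbol. To see this, write $f=LX+c+t^\delta g$ and use the Lipschitz property. It follows that the symbols of relations form a left ideal $I\subseteq k[\partial]$.

Call $\theta\in\Theta$ \emph{principal} if it is the leading monomial of an element of $I$, and \emph{parametric} otherwise. Call a series \emph{reduced} if the only derivatives $\theta X$ occurring in it are parametric.

\begin{proposition}\label{key}
If $q\in E\ang X$ is reduced and $q(x_\sigma)=0$, then $q=0$.
\end{proposition}
\begin{proof}
Suppose $q\ne0$. We may assume $v(q)=0$. Let $n$ be the degree of the leading polynomial, and write $d=\tau-\sigma$ for $\tau>\sigma$. By Taylor's formula, the part of $q^\tau$ of degree $n$ has valuation exactly $nd$, and the parts of higher degree have larger valuation. So the leading polynomial of $q^\tau$ has degree at most $n$, with equality only if $v(q^\tau)=nd$.

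After increasing $\sigma$ and renormalizing, we may therefore assume that $v(q^\tau)=nd$ for all $\tau>\sigma$. Also $n\ge1$, since $q(x_\sigma)=0$.

The characteristic is zero, so some partial derivative $g$ of $q$ of order $n-1$ has reduction $LX+c$ with $L\ne0$. Only parametric monomials occur in $L$. By the chain rule, the corresponding partial derivative of $q^\tau$ is $t^{(n-1)d}g^\tau$, so $v(g^\tau)\ge d$. Consequently $t^{-d}g^\tau$ has reduction $LX$ plus a constant. It also follows that the support of $g(x_\sigma)$ avoids the initial segment
\[
 J=\{\gamma:\gamma<\tau-\sigma\text{ for some }\tau\}.
\]

Apply Lemma~\ref{truncation} to $g(x_\sigma)$, counting $x_\sigma$ among the parameters. The last segment of $x_\sigma$ is some $x_\tau$, and all other segments that occur are in $E$. Substitute those other segments, and keep the variable belonging to $x_\tau$. We get
\[
 g^\tau(X)=f_1(X)+t^\beta f_2(X),\qquad f_1,f_2\in E\ang X,
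\]
where $\supp f_1(x_\tau)\subseteq J$, and where $f_2=0$ or $\beta\notin J$. Comparing supports gives $f_1(x_\tau)=0$. Moreover $t^{\sigma-\tau}f_1$ has the same reduction as $t^{\sigma-\tau}g^\tau$. So it is a relation with symbol $L$. This makes the leading monomial of $L$ principal, a contradiction.
\end{proof}

The proposition also holds for series in additional variables $Y,\eps$, as one sees by taking the coefficient of each monomial in those variables.

\subsection{Normal forms and Newton's method}
Choose a Gr\"obner basis $L_1,\dots,L_r$ of $I$, with leading monomials $\theta_1,\dots,\theta_r$. Choose relations with these symbols, of a common level $\sigma_0$. For $\sigma\ge\sigma_0$ let $f_{i,\sigma}$ be the resulting relations of level $\sigma$. For fixed $\sigma$ they have the form
\begin{equation}\label{system}
 f_i(X)=\theta_iX-\sum_{\theta<\theta_i}u_{i\theta}\,\theta X-u_i-\eta\, g_i(X),
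\end{equation}
where the sums are finite, the $u$'s lie in $k$, $\eta$ is a positive monomial, and $g_i\in E\ang X$. In the next lemma we regard the $u$'s, $\eta$, and the parameters of the $g_i$ as distinct variables.

\begin{lemma}\label{division}
For every expression $F$ there is an expression $F^\flat$, reduced with respect to $X$, such that
\[
 v(F-F^\flat)\ge\min_iv(f_i)
\]
holds for all values of the variables in all models of $T$.
\end{lemma}
\begin{proof}
For each principal $\theta$, choose a factorization $\theta=\theta'\theta_i$. Then
\[
 \theta'f_i=\theta X-\ell_\theta-\eta\,g_\theta ,
\]
where $g_\theta=\theta'g_i$, and $\ell_\theta$ is an affine form in finitely many derivatives below $\theta X$. Define reduced expressions $\Phi_\theta$ by
\[
 \Phi_\theta=\theta X\quad(\theta\text{ parametric}),\qquad
 \Phi_\theta=\ell_\theta(\Phi)+\eta\,g_\theta(\Phi)\quad(\theta\text{ principal}).
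\]
Here $(\Phi)$ indicates that each derivative of $X$ is replaced by the corresponding $\Phi$. These equations determine the coefficient of $\eta^n$ in $\Phi_\theta$, by induction first on $n$ and then on $\theta$. All exponents of $t$ that appear lie in the well-ordered monoid generated by those of the $g_i$. So the $\Phi_\theta$ are expressions, and so is $F^\flat=F(\Phi)$.

The inequality is first-order, so we check it in a Hahn model. Fix values for the variables, with $X=y$. Put $\rho=\min v(f_i(y))$ and $d_\theta=\theta y-\Phi_\theta(y)$. The supports of the $d_\theta$ lie in one well-ordered set, so $\rho'=\min_\theta v(d_\theta)$ exists. Suppose $\rho'<\rho$, and take the least $\theta$ attaining it. This $\theta$ is principal, and
\[
 d_\theta=\theta'f_i(y)+\big(\ell_\theta(y)-\ell_\theta(\Phi)\big)+\eta\big(g_\theta(y)-g_\theta(\Phi)\big).
\]
All three summands have valuation greater than $\rho'$, which is impossible. So $\rho'\ge\rho$, and the Lipschitz property finishes the proof.
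\end{proof}

The proof shows that $\theta x_\sigma=\Phi_\theta(x_\sigma)$ for all $\theta$ and all $\sigma\ge\sigma_0$. So if $E'\supseteq E$ is closed and $f\in E'\ang{X,Y,\eps}$, then $f(x_\sigma,Y,\eps)=f^\flat(x_\sigma,Y,\eps)$ as series.

\begin{lemma}\label{newton}
Let $M\models T$. Let $f_i(X)=L_iX+c_i+t^\delta g_i(X)$ for $i\le r$, where $L_i\in K_M[\partial]$, $c_i\in K_M$, $\delta>0$, and the $g_i$ are expressions with parameters in $M$. Put $\rho(y)=\min_iv(f_i(y))$. Let the rows of a finite matrix $(A_{ji})$ generate the syzygies of the $L_i$, and assume
\begin{equation}\label{coherent}
 v\Big(\sum_iA_{ji}f_i(y)\Big)>\rho(y)\quad\text{for all $j$ and all $y\in\Oo_M$ with $\rho(y)<\infty$.}
\end{equation}
Then for every $y\in\Oo_M$ the $f_i$ have a common zero $y'$ with $v(y'-y)\ge\rho(y)$.
\end{lemma}
\begin{proof}
We use only the following property of the matrix: the system $L_iz=w_i$ is solvable in $K_M$ whenever $\sum_iA_{ji}w_i=0$ for all $j$. This holds by Observation~\ref{linear}. With this as the hypothesis, the lemma is first-order in the parameters, so we may assume $M$ is a Hahn model.

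Let $B(y)$ be the closed ball about $y$ of valuative radius $\rho(y)$. If $y'\in B(y)$ then $B(y')\subseteq B(y)$, by the Lipschitz property. By spherical completeness and Zorn's lemma, $B(y)$ contains a minimal ball $B(y')$.

Suppose $\rho=\rho(y')$ is finite, and let $w_i$ be the coefficient of $t^\rho$ in $f_i(y')$. By (\ref{coherent}) there is $z\in K_M$ with $L_iz=w_i$. Then $\rho(y'-t^\rho z)>\rho$, contradicting minimality.
\end{proof}

\subsection{Extending embeddings}
Let $\iota:E\to M$ be an embedding. For $y\in M$, put $y_\sigma=t^{-\sigma}(y-\iota x_{<\sigma})$. Call $y$ a \emph{limit} of the step $x$ if $y_\sigma\in\Oo_M$ for all $\sigma$. Call it an \emph{exact limit} if moreover $\iota f_{i,\sigma_0}(y_{\sigma_0})=0$ for all $i$. In that case the same equations hold at every level $\sigma\ge\sigma_0$.

\begin{lemma}\label{existence}
If $M$ contains a limit of $x$, then it contains an exact limit.
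\end{lemma}
\begin{proof}
Write $f_i=f_{i,\sigma_0}$, and let $(A_i)$ be a syzygy of the $L_i$ over $k$. The series $h=\sum_iA_if_i$ has constant reduction and vanishes at $x_{\sigma_0}$, so its reduction is zero. Thus $h=t^\delta h'$ with $\delta>0$ and $h'\in E\ang X$.

Since $h'(x_{\sigma_0})=0$, Proposition~\ref{key} gives $(h')^\flat=0$. The embedding preserves this identity. By Lemma~\ref{division}, $v(\iota h'(z))\ge\min_iv(\iota f_i(z))$ for all $z\in\Oo_M$. This proves (\ref{coherent}) for the $\iota f_i$.

If $y$ is a limit, then $\iota f_i(y_{\sigma_0})=t^{\tau-\sigma_0}\iota f_{i,\tau}(y_\tau)$ has valuation at least $\tau-\sigma_0$ for every $\tau\ge\sigma_0$. Lemma~\ref{newton} gives a common zero $z$ with $v(z-y_{\sigma_0})\ge\tau-\sigma_0$ for all $\tau$. Then $\iota x_{<\sigma_0}+t^{\sigma_0}z$ is an exact limit.
\end{proof}

Let $E'\supseteq E$ be a closed ring, possibly with a larger frame. Say that the step $x$ over $E$ \emph{stays free} over $E'$ if no non-zero reduced element of $E'\ang X$ vanishes at any $x_\sigma$. Here ``reduced'' still refers to the ideal $I$ computed over $E$. Proposition~\ref{key} says that $x$ stays free over $E$ itself.

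\begin{lemma}\label{uniqueness}
Suppose $x$ stays free over $E'$. Let $\iota:E'\to M$ be an embedding and $y$ an exact limit of $x$ for $\iota|_E$. Then $\iota$ extends to the closed ring generated by $E'$ and the $x_\sigma$, with $x\mapsto y$.
\end{lemma}
\begin{proof}
Send $x_\sigma$ to $y_\sigma$ and use Observation~\ref{generators}. The equations $x_\sigma=a_{\sigma\tau}+t^{\tau-\sigma}x_\tau$ are preserved. So it suffices to treat an identity $f(x_\sigma,Y,\eps)=0$, where $\sigma\ge\sigma_0$ and $f\in E'\ang{X,Y,\eps}$. Freeness gives $f^\flat=0$, so $\iota f^\flat$ vanishes on $M$. By exactness and Lemma~\ref{division}, $\iota f(y_\sigma,-,-)$ vanishes too.
\end{proof}

\begin{proposition}\label{extension}
Let $\iota:E\to M$ be an embedding.
\begin{enumerate}
\item It extends to an embedding of a closed ring with frame $(K_M,\Gamma_M)$ \emph{onto} $\Oo_M$.
\item If $E'\supseteq E$ is closed and $M$ is $|E'|^+$-saturated, then $\iota$ extends to $E'$.
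\end{enumerate}
\end{proposition}
\begin{proof}~
\begin{enumerate}
\item By Proposition~\ref{frames} and Zorn's lemma, we may assume that $E$ has frame $(K_M,\Gamma_M)$ and that $\iota$ has no proper extension with this frame. Suppose $y\in\Oo_M\setminus\iota E$. Let $C$ be the set of $e\in E$ such that $v(y-\iota e)$ exceeds every element of $\supp e$.

Of any two elements of $C$, one is a truncation of the other. There is no longest one, since we can always add the leading term of $y-\iota e$. Let $x$ be the series obtained as their union. Then $v(y-\iota x_{<\sigma})\ge\sigma$ for all $\sigma\in\supp x$. If $x$ were in $E$, it would be a longest element of $C$. So $x$ is a step and $y$ is a limit. By Lemmas~\ref{existence} and \ref{uniqueness}, $\iota$ extends to $E^x$, a contradiction.
\item Extend the embedding to the frame of $E'$, using saturation and quantifier elimination for differentially closed fields and divisible ordered abelian groups. Apply Proposition~\ref{frames}, and then proceed along the chain of Observation~\ref{chain}. At each step a limit exists by saturation, so Lemmas~\ref{existence} and \ref{uniqueness} apply.\qedhere
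\end{enumerate}
\end{proof}

\subsection{Summary of results so far}

\begin{theorem}\label{summary}~
\begin{enumerate}
\item If $\iota_1:E\to M_1$ and $\iota_2:E\to M_2$ are embeddings, then $\iota_2\circ\iota_1^{-1}$ is a partial elementary map.
\item $T$ is complete, and $K_0((t^{\Gamma_0}))$ is an elementary substructure of every model.
\item Every model of $T$ embeds elementarily in a Hahn model.
\end{enumerate}
\end{theorem}
\begin{proof}~
\begin{enumerate}
\item Enlarge $E$ so that $\iota_1$ is onto $\Oo_{M_1}$, and extend $\iota_2$ to the new ring after replacing $M_2$ by a saturated elementary extension. Then do the same with the roles exchanged, and repeat $\omega$ times. In the limit, one closed ring maps onto the valuation rings of elementary extensions of both $M_1$ and $M_2$. This gives an $\Ll$-isomorphism between those extensions which extends $\iota_2\circ\iota_1^{-1}$.
\item Apply (1) to $\Oo(K_0,\Gamma_0)$.
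\item Take an embedding of a closed ring $E$ onto $\Oo_M$, and compare it with the inclusion of $E$ in $K_M((t^{\Gamma_M}))$.\qedhere
\end{enumerate}
\end{proof}

\section{Independent parameters}\label{sec:amalgams}
Two frames $(K_1,\Gamma_1)$ and $(K_2,\Gamma_2)$ inside a common frame are \emph{independent} if $K_1$ and $K_2$ are linearly disjoint over $K_0$ and $\Gamma_1\cap\Gamma_2=\Gamma_0$. Fix two such frames.

Let $R_i=\ang{K_i}$ and $\Oo_i=\Oo(K_i,\Gamma_i)$ be the smallest and the largest closed rings with frame $(K_i,\Gamma_i)$. For closed rings $E_i$ with these frames, write $E_1E_2$ for the closed ring $\ang{E_1\cup E_2\cup K_1K_2}$ with frame $(K_1K_2,\Gamma_1+\Gamma_2)$.

We will show that a step over $E_1$ stays free over $E_1E_2$. For polynomials this would follow from linear disjointness. The difficulty is that an expression may involve all powers of a mixed parameter, such as $1/(c_1-c_2)$ or $t^{\gamma_1-\gamma_2}$.

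\begin{lemma}\label{projection}
Let $E$ be closed with frame $(K_2,\Gamma_2)$. Let $q\in(R_1E)\ang X$, where $X$ is a tuple, and let $\gamma\in\Gamma_1$ and $0\ne c^*\in K_1K_2$. Then there are a differential $K_2$-algebra $A\subseteq K_1K_2$, containing $c^*$, $1/c^*$ and the coefficients of $q$, and a differential $K_2$-homomorphism $\varphi:A\to K_2$, such that:
\begin{enumerate}
\item $\varphi(A\cap K_1)\subseteq K_0$.
\item For series with coefficients in $A\{X\}$, put
\[
 \pi\Big(\sum_\lambda f_\lambda t^\lambda\Big)=\sum_{\beta\in\Gamma_2}\varphi(f_{\gamma+\beta})\,t^\beta .
\]
Then $t^\beta\pi(q)\in E\ang X$ for all large $\beta\in\Gamma_2$.
\end{enumerate}
The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}
\begin{proof}
Write $q=F(e,c,X,t^\delta)$, with $e$ from $E$, $c$ from $K_1K_2$, and $\delta$ from $\Gamma_1+\Gamma_2$. Choose a finite tuple $a$ from $K_1$ and a non-zero $d\in K_2\{a\}$ such that $A=K_2\{a\}[1/d]$ contains $c$, $c^*$ and $1/c^*$.

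We have $K_2\{a\}=K_2\otimes_{K_0}K_0\{a\}$, so elements of this ring have coordinates in $K_0\{a\}$ with respect to a basis of $K_2$ over $K_0$. Since $K_0$ is differentially closed, some differential $K_0$-homomorphism $K_0\{a\}\to K_0$ is non-zero on a coordinate of $d$. It extends to $\varphi:A\to K_2$.

If $z\in A\cap K_1$, then $zd^n\in K_2\{a\}$ for some $n$. By linear disjointness, $zd'\in K_0\{a\}$ for every coordinate $d'$ of $d^n$. One of these has $\varphi(d')\ne0$, so $\varphi(z)\in K_0$. This proves (1).

For (2), only the terms of $F$ whose exponent $\nu$ satisfies $\nu\cdot\delta\in\gamma+\Gamma_2$ contribute to $\pi(q)$. Let $\nu_1,\nu_2,\dots$ be the minimal such exponents, and let $\mu_1,\mu_2,\dots$ be the minimal non-zero exponents with $\mu\cdot\delta\in\Gamma_2$. Both lists are finite. Every contributing $\nu$ is some $\nu_l$ plus a sum of $\mu_j$'s. Choosing one such decomposition for each $\nu$, we get expressions $F_l$ with
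\[
 \pi(q)=\sum_lt^{\nu_l\cdot\delta-\gamma}\,F_l\big(e,\varphi(c),X,(t^{\mu_j\cdot\delta})_j\big).
\]
All the parameters of the $F_l$ lie in $E$.
\end{proof}

For a closed ring $E$ with frame $(K_1,\Gamma_1)$, consider the following \emph{descent property}, for all finite tuples $X$:
\begin{equation}\label{descent}
 (E\Oo_2)\ang X\ \cap\ K_1\{X\}((t^{\Gamma_1}))=E\ang X .
\end{equation}

\begin{lemma}\label{base}
The ring $R_1$ has the descent property.
\end{lemma}
\begin{proof}
Let $f$ belong to the left side. Take a chain from $R_2$ to $\Oo_2$ as in Observation~\ref{chain}, and consider the first ring $E'$ in it with $f\in(R_1E')\ang X$. This is not a limit stage, since $f$ has finitely many parameters.

\begin{claim}
It is not a successor stage either.
\end{claim}
\begin{proof}
Suppose $E'=E^y$. Taking normal forms, write $f=q(y_\sigma,X)$, where $q\in(R_1E)\ang{Y,X}$ is reduced with respect to $Y$. By minimality $q$ involves $Y$.

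Choose a term of $q$ involving $Y$, with coefficient $c^*\ne0$ and exponent in $\gamma+\Gamma_2$, where $\gamma\in\Gamma_1$. Let $\pi$ be given by Lemma~\ref{projection}. Then $\pi(q)$ is reduced and still involves $Y$. Since $y_\sigma\in\Oo_2$, we have
\[
 \pi(q)(y_\sigma,X)=\pi(f).
\]
By independence and part (1) of that lemma, $\pi(f)\in K_0\{X\}((t^{\Gamma_0}))$. So $\pi(f)$ is a monomial times an expression. For large $\beta$, the series $t^\beta(\pi(q)-\pi(f))$ is therefore a non-zero reduced element of $E\ang{Y,X}$ that vanishes at $y_\sigma$. This contradicts Proposition~\ref{key}.
\end{proof}

Thus $f\in(R_1R_2)\ang X$. Apply Lemma~\ref{projection} with the indices exchanged and $\gamma=0$. The resulting $\pi$ fixes $f$, so $t^\beta f\in R_1\ang X$ for some $\beta$. By Corollary~\ref{closure}, $f\in R_1\ang X$.
\end{proof}

\begin{proposition}\label{free}
Let $E_1,E_2$ be closed rings with independent frames. Then every step over $E_1$ stays free over $E_1E_2$.
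\end{proposition}
\begin{proof}
Enlarging $E_2$ only strengthens the conclusion. So we may assume that $K_2$ is differentially closed, $|K_0|^+$-saturated and strongly $|K_0|^+$-homogeneous, and that $E_2=\Oo_2$.

Let $\mathcal G$ be the group of automorphisms of $K_1K_2((t^{\Gamma_1+\Gamma_2}))$ generated by maps of two kinds:
\begin{itemize}
\item the differential automorphisms of $K_2$ over $K_0$, extended by the identity on $K_1$ and applied to coefficients;
\item the maps $\sum c_\gamma t^\gamma\mapsto\sum\chi(\gamma)c_\gamma t^\gamma$, where $\chi$ is a character trivial on $\Gamma_1$, with values in the non-zero constants of $K_0$.
\end{itemize}
These maps commute with the derivations and with summable infinite sums. Let them act on series in $X$ by fixing $X$. They preserve $(E\Oo_2)\ang X$ for every closed $E$ with frame $(K_1,\Gamma_1)$. For the second kind this is because the factors $\chi(\delta)^\nu$ can be absorbed into the coefficients of an expression.

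The series fixed by $\mathcal G$ are exactly those in $K_1\{X\}((t^{\Gamma_1}))$. Indeed, the characters separate the elements of $(\Gamma_1+\Gamma_2)/\Gamma_1$. And any element of $K_1K_2$ lies in $K_1F$ for some $F\subseteq K_2$ differentially finitely generated over $K_0$. An automorphism moves $F$ to a copy $F'$ linearly disjoint from $F$ over $K_0$, and then $K_1F\cap K_1F'=K_1$.

\begin{claim}
If $E$ has the descent property and $x$ is a step over $E$, then $x$ stays free over $E\Oo_2$, and $E^x$ has the descent property.
\end{claim}
\begin{proof}
By descent, $x\notin E\Oo_2$. So $x$ is also a step over $E\Oo_2$, with an ideal of symbols $I'\supseteq I$.

Suppose $\theta$ is principal for $I'$ and parametric for $I$. For large $\sigma$, Lemma~\ref{division} and Proposition~\ref{key} show that there is a unique $I'$-reduced series $\Phi\in(E\Oo_2)\ang X$ with $\Phi(x_\sigma)=\theta x_\sigma$. Since $\mathcal G$ fixes $x_\sigma$, it fixes $\Phi$. By descent, $\Phi\in E\ang X$. Then $\theta X-\Phi$ is non-zero and $I$-reduced, and it vanishes at $x_\sigma$. This contradicts Proposition~\ref{key}.

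So $I$ and $I'$ have the same parametric monomials. By Proposition~\ref{key} applied over $E\Oo_2$, the step stays free.

Now let $f\in(E^x\Oo_2)\ang Y$ be fixed by $\mathcal G$. For large $\sigma$ we have $f=q(x_\sigma,Y)$ for a unique reduced $q\in(E\Oo_2)\ang{X,Y}$. So $q$ is fixed by $\mathcal G$, and lies in $E\ang{X,Y}$ by descent. Hence $f\in E^x\ang Y$.
\end{proof}

The descent property passes to unions of chains. By Lemma~\ref{base}, Observation~\ref{chain} and the claim, it holds for $E_1$. The claim now gives the proposition.
\end{proof}

\begin{proposition}\label{domination}
Let $\iota_1:E_1\to M$ and $\iota_2:E_2\to M$ be embeddings. Identify the frames with their images in $(K_M,\Gamma_M)$, and suppose these are independent. Then $\iota_1$ and $\iota_2$ extend to a single embedding of $E_1E_2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{frames}, $\iota_2$ extends to $R_1E_2$, in agreement with $\iota_1$ on $R_1$. Proceed along a chain from $R_1$ to $E_1$. If $x$ is the step over the current ring $E$, then $\iota_1x$ is an exact limit of $x$. By Proposition~\ref{free} and Lemma~\ref{uniqueness}, the embedding of $EE_2$ extends to $E^xE_2$ with $x\mapsto\iota_1x$. At limit stages take unions.
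\end{proof}

\section{The proof of Theorem~\ref{hahn-nip}}\label{sec:nip}
The first assertion is Theorem~\ref{summary}(2). For the second, we use the basic facts on coheirs and indiscernible sequences from \cite[Chapter 2]{NIPguide}.

Suppose $\phi(x;y)$ has the independence property. By Theorem~\ref{summary}(3), some Hahn model contains witnesses $b_0,b_1,\dots$. Take the frame of that model as the new $(K_0,\Gamma_0)$. This only enlarges the language, and everything proved so far applies. So we may assume the $b_n$ lie in $H_0=K_0((t^{\Gamma_0}))$.

Work in a monster model $M\succeq H_0$, and let $\lambda=|\Ll|$. Let $p$ be the limit of the global types of the $b_n$ along a non-principal ultrafilter. Choose a model $B\supseteq H_0$ of size $\lambda$ containing a realization of $p|H_0$. Extend $p$ to a global coheir of the type of $B$ over $H_0$, and let $(B_i)_{i<\lambda^+}$ be a Morley sequence of this coheir over $H_0$.

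Let $c_i\in B_i$ be the tuple corresponding to $p$. The $c_i$ are distinct, and the type of any finite number of them is finitely satisfiable among the $b_n$. So there is a tuple $a$ such that $\phi(a,c_i)$ holds exactly when $i$ is even. Choose a model $A\supseteq H_0\cup a$ of size $\lambda$.

\begin{claim}
For all large $i$, the frames $(K_A,\Gamma_A)$ and $(K_{B_i},\Gamma_{B_i})$ are independent, and the types of $K_{B_i}$ over $K_A$ and of $\Gamma_{B_i}$ over $\Gamma_A$ do not depend on $i$. Here types are taken in the differential field $K_M$ and the ordered group $\Gamma_M$.
\end{claim}
\begin{proof}
Both of these structures are NIP. So the truth value of each formula is eventually constant along an indiscernible sequence. There are only $\lambda$ formulas to consider, so the types are eventually constant.

Since we have a coheir sequence, the $K_{B_i}$ are algebraically independent over $K_0$, and $\Gamma_{B_i}\cap\Gamma_{B_j}=\Gamma_0$ for $i\ne j$. A finite tuple from $K_A$ can therefore be algebraically dependent over $K_0$ with only finitely many $K_{B_i}$. An element of $\Gamma_A\setminus\Gamma_0$ lies in at most one $\Gamma_{B_i}$. So at most $\lambda$ indices are exceptional. Finally, algebraic independence over the algebraically closed field $K_0$ implies linear disjointness.
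\end{proof}

By Proposition~\ref{extension}(1), choose embeddings of closed rings $E$ onto $\Oo_A$ and $E_0$ onto $\Oo_{B_0}$. Transport the second along the isomorphisms $B_0\to B_i$. This gives closed rings $E_i$ with frames $(K_{B_i},\Gamma_{B_i})$, embedded onto $\Oo_{B_i}$.

Take $i$ large. By the claim there is an isomorphism of frames
\[
 (K_AK_{B_i},\ \Gamma_A+\Gamma_{B_i})\longrightarrow(K_AK_{B_{i+1}},\ \Gamma_A+\Gamma_{B_{i+1}})
\]
which fixes the frame of $A$ and is compatible with $B_i\to B_{i+1}$. It identifies $EE_i$ with $EE_{i+1}$. Proposition~\ref{domination} embeds each of these rings in $M$. By Theorem~\ref{summary}(1), the map that fixes $\Oo_A$ and sends $\Oo_{B_i}$ to $\Oo_{B_{i+1}}$ is elementary. Passing to fractions, $(a,c_i)$ and $(a,c_{i+1})$ have the same type. This contradicts the choice of $a$, and Theorem~\ref{hahn-nip} is proved.

\section{The simple group}\label{sec:group}
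Take $m=2$, let $K=K_0$ be differentially closed, and let $\Gamma_0=\Qq$. Let $D$ be $K((t^\Qq))$ with its addition and the product $\star$ of (\ref{star}).

This product is associative. By the Leibniz rule, both ways of multiplying $a,b,c$ amount to applying
\[
 \exp\big(t\,(\partial_2\otimes\partial_1\otimes1+\partial_2\otimes1\otimes\partial_1+1\otimes\partial_2\otimes\partial_1)\big)
\]
to $a\otimes b\otimes c$ and then multiplying in the field. Series with constant coefficients are central, and multiply as they do in the field. In particular we can rescale by monomials into $\Oo$, where $\star$ is an expression. So $D$ is definable in the Hahn model.

We have
\begin{equation}\label{close}
 v(a\star b-ab)\ge v(a)+v(b)+1 .
\end{equation}
So $v(a\star b)=v(a)+v(b)$. If $a\ne0$ and $b$ is its inverse in the field, then $a\star b=1-z$ with $v(z)\ge1$, and $1-z$ is inverted by a geometric series. Hence $D$ is a division ring.

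\begin{lemma}\label{commutators}
The commutator subgroup of $D^\times$ is $U=\{u:v(u-1)\ge1\}$, and every element of $U$ is a commutator.
\end{lemma}
\begin{proof}
The set $U$ is a subgroup, and it contains all commutators by (\ref{close}).

Choose $g\in K^\times$ with $\partial_1g=0$ and $\partial_2g=g$. For every $b$ we have $g\star b=g\cdot e^{t\partial_1}(b)$ and $b\star g=bg$. Given $u\in U$, let $c$ be its coefficient of $t$, and consider
\[
 f(X)=t^{-1}\big(e^{t\partial_1}(X)-u\star X\big).
\]
This is an expression with reduction $\partial_1X-cX$. Choose $z\in K^\times$ with $\partial_1z=cz$, so that $v(f(z))>0$. A single non-zero operator has no non-zero syzygies. So Lemma~\ref{newton} gives $b$ with $f(b)=0$ and $v(b-z)>0$. Then $b\ne0$ and $g\star b=u\star b\star g$, which exhibits $u$ as a commutator.
\end{proof}

We use two classical theorems.
\begin{itemize}
\item (Dieudonn\'e \cite{dieudonne}; see \cite[Chapter IV]{artin}.) Let $D$ be a division ring of characteristic zero. There is a homomorphism $\det:\GL_2(D)\to D^\times/[D^\times,D^\times]$. It sends $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to the class of $ad-aca^{-1}b$ if $a\ne0$, and to the class of $-cb$ if $a=0$. The center of its kernel $\SL_2(D)$ consists of scalar matrices, and the quotient $\PSL_2(D)$ by this center is simple.
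\item (Lie, Kolchin, Mal'cev; see \cite[Chapter 3]{wehrfritz}.) A solvable linear group has a subgroup of finite index whose commutator subgroup is nilpotent.
\end{itemize}

\begin{proof}[Proof (of Theorem~\ref{main-result})]
Let $G=\PSL_2(D)$, an infinite simple group. By Lemma~\ref{commutators} it is interpretable in the Hahn model, so it is NIP by Theorem~\ref{hahn-nip}.

Choose $x,y\in K$ with $\partial_1x=\partial_2y=1$ and $\partial_2x=\partial_1y=0$. Put
\[
 a=e^{ty},\qquad b=e^{tx},\qquad q=e^{t^3}.
\]
These lie in $U$, the element $q$ is central, and (\ref{star}) gives $a\star b=q\star b\star a$. So $a$ and $b$ generate a nilpotent subgroup $N$ of $U$. The group
\[
 S=\left\{\begin{pmatrix}h&d\\0&1\end{pmatrix}:h\in N,\ d\in D\right\}\cong (D,+)\rtimes N
\]
is solvable, lies in $\SL_2(D)$, and contains no scalar matrix except the identity. So $S$ embeds in $G$.

Let $S_0\le S$ have finite index. It contains the divisible group $(D,+)$, and it contains $a^n$ and $b^n$ for some $n\ge1$. Its commutator subgroup therefore contains $q^{n^2}$ and $(a^n-1)\star D=D$. Since $q^{n^2}\ne1$, we have $[q^{n^2},D]=D$. So this commutator subgroup is not nilpotent, and $S$ is not linear. As $G$ is simple, all its finite-dimensional representations over fields are trivial.

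Now let $R$ be a commutative ring and $\psi:G\to\GL_n(R)$ a homomorphism. It is trivial modulo every prime ideal, so it is trivial modulo the nilradical. Hence every finitely generated subgroup of $\psi(G)$ is nilpotent. But the subgroup of $S$ generated by $q$ and the translation by $1$ is not nilpotent, because its iterated commutators include the translations by all $(q-1)^j$. So $\psi$ is not injective, and by simplicity it is trivial.

Finally, Lemma~\ref{commutators} is a first-order statement. So in a saturated extension of the Hahn model, the formulas interpreting $G$ still give $\PSL_2$ of a division ring, which is simple. By compactness there is a bound $l$ such that, for any $g\ne1$, every element is a product of at most $l$ conjugates of $g^{\pm1}$. Thus every $G'\equiv G$ is simple. A non-trivial representation of $G'$ over a commutative ring would be faithful, and would give a faithful representation of every ultrapower of $G'$. This is impossible, since $G$ embeds in one of those ultrapowers.
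\end{proof}

\end{document}
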